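\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathfrak T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\dd}{\mathrm d}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\zar}{\mathrm{Zar}}
\newcommand{\mur}[1]{\mu_{p^r}^{\otimes #1}}
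\newcommand{\lw}[2]{W_r\Omega^{#2}_{#1,\log}}

\begin{document}
\title[Existence and duality for $p$-adic \'etale Tate twists]
{Short proofs of the existence and duality theorems for $p$-adic \'etale Tate twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Sato on $p$-adic \'etale Tate
twists, for all primes, weights and ramification indices. Arithmetic duality is
read off from a self-orthogonal filtration of the complex of nearby cycles. The
compatibility with Kato's boundary maps follows by induction on the codimension
from Faddeev's exact sequence for the affine line.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a proper smooth variety over a finite field of characteristic $p$,
Poincar\'e duality modulo $m$ uses the sheaves $\mu_m^{\otimes n}$ if $p\nmid m$,
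and the logarithmic Hodge--Witt sheaves if $m=p^r$. An arithmetic scheme needs
both kinds of coefficients at once. Following an idea of Schneider \cite{Sch},
Sato \cite{S2} glued them into complexes $\T_r(n)_X$ and proved an existence
theorem and a duality theorem. The purpose of this paper is to simplify the
proofs of both.

\subsection{Existence result}\label{s:ex}
Let $A$ be a Dedekind ring of characteristic $0$ in which the prime $p$ is not
invertible, and whose residue fields of characteristic $p$ are perfect. Let $X$
be a regular scheme of pure dimension, flat and of finite type over
$B=\Spec A$, and smooth or semistable around the fibers of characteristic $p$.
Write $j:V=X[1/p]\to X$ for the open immersion and $\iota:Y\to X$ for the
reduced complement.

\begin{thm}[{\cite[1.1.1]{S2}}]\label{thm:A}
For $n\ge0$ and $r\ge1$ there are objects $\T_r(n)_X\in D^b(X_\et,\Z/p^r)$ with
the following properties.
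\begin{enumerate}
\item[\bf T1] $j^*\T_r(n)_X\simeq\mur n$.
\item[\bf T2] The cohomology sheaves of $\T_r(n)_X$ vanish outside $[0,n]$.
\item[\bf T3] Each regular locally closed subscheme $i:Z\to X$ of
characteristic $p$ and codimension $c$ has a Gysin isomorphism
$\lw Z{n-c}[-n-c]\simeq\tau_{\le n+c}Ri^!\T_r(n)_X$.
\item[\bf T4] Let $y,x\in X$ have codimensions $c-1$ and $c$, with
$x\in\overline{\{y\}}$ and $\ch(x)=p$. The Gysin isomorphisms identify the
connecting map
\[R^{n+c-1}i_{y*}Ri_y^!\T_r(n)_X\longrightarrow R^{n+c}i_{x*}Ri_x^!\T_r(n)_X\]
with Kato's sheafified boundary map, up to a sign depending only on
$(\ch(y),c)$. If $\ch(y)=0$, the Gysin map at $y$ is given by {\bf T1} and the
cycle class of $y$.
\item[\bf T5] Exactly one morphism
$\T_r(m)_X\otimes^{\mathbb L}\T_r(n)_X\to\T_r(m+n)_X$ extends the product
$\mur m\otimes\mur n\to\mur{m+n}$ on $V$.
\end{enumerate}
\end{thm}

\subsection{Arithmetic duality}
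Now let $A$ be the ring of integers of a number field, and let $X$ be proper
over $B$ and of dimension $d$. Let $\tr_V:H^{2d+1}_c(V,\mur d)\to\Z/p^r$ be the
classical trace map (see \S\ref{s:global}).

\begin{thm}[{\cite[1.2.2]{S2}}]\label{thm:B}
The map $\tr_V$ extends uniquely to
$\tr_X:H^{2d+1}_c(X,\T_r(d)_X)\to\Z/p^r$. For $0\le n\le d$ and all $q$, the
pairing
\[H^q_c(X,\T_r(n)_X)\times H^{2d+1-q}(X,\T_r(d-n)_X)\longrightarrow\Z/p^r\]
defined by {\bf T5} and $\tr_X$ is a non-degenerate pairing of finite groups.
\end{thm}

The trace map of \cite{S2} extends $\tr_V$ by construction, so this is the
pairing considered there. We also prove the local duality \cite[10.1.1]{S2}; see
Theorem \ref{thm:local}. As in \cite[\S10]{S2}, both duality theorems are proved
for tamely ramified base changes of semistable families as well.

\subsection{Ideas of the proofs}
There are three observations.

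First, suppose that $r=1$ and $\mu_p$ is constant. The nearby cycles then form a
sheaf of differential graded algebras, and the twists $\iota^*\T_1(n)_X$ for
$0\le n\le d$ are all steps of a single self-orthogonal filtration of it. So
duality can be checked on the graded pieces. Some of these are logarithmic
Hodge--Witt sheaves, whose duality is known. The others are extensions of
coherent sheaves.

Second, on the latter pieces the product becomes a pairing of ordinary sheaves
after passing to the Zariski site, and it can be computed at the generic points
of $Y$. We never compare the \'etale trace with the coherent one. Serre duality
over a finite field holds for \emph{every} non-zero functional on the top
cohomology, and our functional is non-zero because top cohomology is right exact.

Third, after strict localization at $x$, a class on a horizontal curve is
homologous in Kato's complex to a class on curves in $Y$. To see this it suffices
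to draw a coordinate line through a point of the generic fiber. Then {\bf T4}
follows by induction on $c$, however singular the curve is.

\subsection{Comparison with known proofs}
In \cite{S2}, property {\bf T4} requires cycle classes, an intersection formula,
purity for horizontal subschemes and a trace for projective space (\S\S5--6
there). Duality requires in addition covariant functoriality (\S7), an explicit
formula proved with Moser's duality, chains of higher local fields and Galois
descent (\S8), a comparison of traces (\S9), and a descending induction on $n$
with auxiliary cones (\S\S10.4--10.5). None of these steps occurs below. In
particular we neither use nor reprove the functoriality theorem
\cite[1.1.2]{S2}, and our proof of duality is independent of {\bf T3} and
{\bf T4}.

No result proved in \cite{S2} is quoted. We rely on the same earlier theorems as
that paper: the Bloch--Kato--Hyodo theorem, the characteristic $p$ results of
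\cite{S1}, Kato's complexes, and purity and duality away from $p$. The only
additional input is Faddeev's sequence.

Several ideas are borrowed. The Godement model of $\T_r(n)_X$ is essentially that
of \cite{S3}. Section \ref{s:sigma} condenses arguments of \cite[\S2.4]{S1} and
\cite[\S3.4]{S2}. Our proof of {\bf T3} is that of Sato and Hagihara
\cite[\S4.4, Appendix A]{S2}. The two symbol computations in \S\ref{s:symb} are
classical; see \cite[\S5]{BK} and \cite[\S8.7]{S2}. Proposition \ref{prop:coh} is
a variant of Milne's duality for exact forms \cite[\S1]{M1}. Passing to a coarser
topology to treat the coherent pieces is a device used for smooth schemes by Kato
and Suzuki \cite{KS}; see also \cite[\S9.4]{Su}. Moving horizontal cycles is
familiar from work on Gersten's conjecture \cite{GL}.

We know of no earlier proof of Theorem \ref{thm:B} by a method other than Sato's,
which is also followed in the version with modulus \cite{Y}. Bhatt and Mathew
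\cite{BM} identify $\T_r(n)_X$ with a syntomic complex, using prismatic
cohomology. The prismatic Poincar\'e duality theorems of \cite{T,Ki} concern
smooth morphisms.

\subsection{Guide for the readers}
Sections \ref{sec2} and \ref{sec3} state the quoted results and draw some
consequences. The twists are defined in \S\ref{sec4}, and the proof of Theorem
\ref{thm:A} ends in \S\ref{sec5}. Duality is proved in
\S\S\ref{sec6}--\ref{sec7}, which can be read without \S\ref{sec5}.

\section*{Notation and conventions}

\subsection{}\label{s:kato}
Cohomology is \'etale unless the Zariski topology is indicated. Sheaves of forms
of negative degree are zero. For a point $w$ of a scheme, $k_m(w)$ denotes
$H^m(w,\mur m)$ if $\ch(w)\ne p$ and $H^0(w,\lw wm)$ if $\ch(w)=p$. In both cases
symbols are written $\{x_1,\dots,x_m\}$. On an excellent scheme, Kato
\cite[\S1]{K} defines boundary maps $\partial:k_{m+1}(z)\to k_m(w)$ for $w$ of
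codimension one in $\overline{\{z\}}$. They commute with \'etale pull-back and
form a complex: $\partial\partial=0$ \cite[1.7]{K}. For a discrete valuation ring,
$\partial$ acts on symbols as the tame symbol, normalized by
$\partial\{\pi,u_1,\dots,u_m\}=\{\bar u_1,\dots,\bar u_m\}$.

\subsection{}\label{s:tame}
Let $O_K$ be a henselian discrete valuation ring with fraction field $K$ of
characteristic $0$, prime element $\pi$, and perfect residue field $k$ of
characteristic $p$. Put $e'=p\,v_K(p)/(p-1)$. A \emph{tame family} over $O_K$ is
an open subscheme $X$ of $X_0\otimes_{O_0}O_K$, where $O_K/O_0$ is finite and
tamely ramified and $X_0$ is a regular semistable family of pure dimension over
$O_0$. \'Etale locally, $X$ is
\begin{equation}\label{eq:chart}
\Spec O_K[T_0,\dots,T_N]/(T_0\cdots T_a-\pi_0),\qquad p\nmid e_0:=v_K(\pi_0).
\end{equation}
Thus $X$ is normal, and its special fiber $Y$ is a normal crossing variety of
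dimension $N$. We put $d=N+1$.

A flat $B$-scheme $X$ of finite type and pure dimension is \emph{tame} if $V$ is
regular and, over the henselization of $A$ at each prime above $p$, every
connected component of $X$ is a tame family over a finite extension of that ring.
This includes the schemes of \S\ref{s:ex} and those of \cite[4.1.1]{S2}.
Assertions about sheaves on $Y$ reduce at once to the case of tame families.

\section{Preliminaries}\label{sec2}

\subsection{Perfect pairings}
Let $\cK\times\cL\to\mathcal M$ be a pairing of bounded below complexes of
$\Z/p^r$-sheaves on $Y_\et$ or $Y_\zar$, and fix a homomorphism
$t:H^D(Y,\mathcal M)\to\Z/p^r$. We call the pairing \emph{perfect} (for $t$) if
$H^i(Y,\cK)\times H^{D-i}(Y,\cL)\to\Z/p^r$ is a non-degenerate pairing of finite
groups for every $i$.

\begin{lem}\label{lem:dev}
Let $\cK'\subset\cK$ and $\cL'\subset\cL$ be subcomplexes with $\cK'\cdot\cL'=0$.
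If two of the pairings on $\cK'\times(\cL/\cL')$, $\cK\times\cL$ and
$(\cK/\cK')\times\cL'$ are perfect, so is the third.
\end{lem}

\begin{proof}
Up to sign, the pairings map the long exact sequence of $\cK'\subset\cK$ to the
dual of that of $\cL'\subset\cL$. Apply the five lemma.
\end{proof}

\subsection{Logarithmic Hodge--Witt sheaves}
Let $Y$ be a normal crossing variety of dimension $N$ over $k$. Let $C_r(Y,n)$ be
the sheafified Kato complex. Its term of degree $b$ is the sum of the sheaves
$i_{w*}\lw w{n-b}$ over the points $w$ of codimension $b$. Put
$\nu_r^n=\cH^0(C_r(Y,n))$, and let $\lambda_r^n\subset\nu_r^n$ be the subsheaf
generated by symbols of units of $\cO_Y$. If $Y$ is smooth, both sheaves equal
$\lw Yn$ \cite{GSu}.

\begin{thm}[{\cite[2.2.5, 2.4.2, 3.2.1, 1.2.2]{S1}}]\label{thm:HW}\
\begin{enumerate}
\item $C_r(Y,n)$ resolves $\nu^n_r$. For $0<s<r$ the sequence
$0\to\nu^n_s\to\nu^n_r\to\nu^n_{r-s}\to0$ is exact.
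\item For a smooth closed subscheme $\phi:Z\to Y$ of codimension $b$, the
inclusion of Kato complexes induces
$\lw Z{n-b}[-b]\simeq\tau_{\le b}R\phi^!\nu_r^n$.
\item If the components $Y_i$ of $Y$ are smooth, then $\lambda^n_r$ is the sheaf
of families of sections of the $\lw{Y_i}n$ which agree on all $Y_i\cap Y_j$.
\item If $k$ is finite and $Y$ is proper and connected, there is a canonical
isomorphism $\tr_Y:H^{N+1}(Y,\nu^N_r)\simeq\Z/p^r$, and the product
$\lambda^n_r\times\nu^{N-n}_r\to\nu^N_r$ is perfect for $\tr_Y$.
\end{enumerate}
\end{thm}

\subsection{Twisted de Rham complexes}\label{s:dR}
Let $Y$ be the special fiber of a tame family, with its usual log structure. Let
$\tw^\bullet$ be its logarithmic de Rham complex over $k$, where $k$ has the
\emph{trivial} log structure. Choose the chart \eqref{eq:chart} so that
$T_{a+1},\dots,T_N$ are units. Then $\tw^1$ has the basis
$\dlog T_0,\dots,\dlog T_N$, and
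\[\theta:=\dlog\pi=e_0^{-1}(\dlog T_0+\dots+\dlog T_a).\]
Hyodo's complex is $\omega^\bullet=\tw^\bullet/\theta\wedge\tw^{\bullet-1}$. We
write $B^m\subset Z^m\subset\omega^m$ for its boundaries and cycles, and
$\omega^m_{\log}$ for the subsheaf additively generated by the products of
$\dlog$'s.

We identify $\omega^N$ with $\tw^d$ by $\alpha\mapsto\theta\wedge\alpha$. This is
the dualizing sheaf of $Y$. Indeed, on the regular scheme $X_0$ the relative
logarithmic $N$-forms and the relative dualizing sheaf are line bundles which
agree outside codimension two.

For $q\in\Z$ put $\dd_q=\dd+q\,\theta\wedge$, and let
$B_q^m\subset Z_q^m\subset\tw^m$ be the boundaries and cycles of $\dd_q$.

\begin{lem}\label{lem:cartier}
If $p\nmid q$, then $(\tw^\bullet,\dd_q)$ is acyclic. The inverse Cartier
operator $C^{-1}$, which is multiplicative, sends a function $f$ to $f^p$ and
fixes each $\dlog x$, gives isomorphisms $\tw^m\simeq Z_0^m/B_0^m$ and
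$\omega^m\simeq Z^m/B^m$.
\end{lem}

\begin{proof}
The Frobenius direct image commutes with \'etale base change, so we may work on
the chart. There $\tw^\bullet$ is a direct sum of Koszul complexes, one for each
non-zero monomial $\prod T_i^{m_i}$, with differential given by the form
$\sum m_i\dlog T_i+q\theta$. Such a complex is acyclic unless this form vanishes.
Since $m_i=0$ for some $i\le a$, the form vanishes exactly when $p$ divides $q$
and all $m_i$. The same computation modulo $\theta$ treats $\omega^\bullet$.
\end{proof}

In particular $\omega^N/B^N=\tw^d/B^d_0$. By \cite[(1.5.1)]{H} there are exact
sequences on $Y_\et$
\begin{equation}\label{eq:AS}
0\longrightarrow\omega^m_{\log}\longrightarrow\omega^m
\xrightarrow{\,1-C^{-1}\,}\omega^m/B^m\longrightarrow0.
\end{equation}

Call a sheaf $\mathcal F$ on $Y_\et$ \emph{semi-pure} if $R^i\phi^!\mathcal F=0$
for every closed subscheme $\phi:Z\to Y$ and every $i<\operatorname{codim}_YZ$. A
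local section of such a sheaf is zero if it is zero at the generic points.

\begin{lem}\label{lem:semi}
The sheaves $\omega^m/B^m$, $\omega^m/Z^m$, $\omega^m_{\log}$ and $\tw^m/Z^m_q$
are semi-pure.
\end{lem}

\begin{proof}
Vector bundles are semi-pure because $Y$ is Cohen--Macaulay. Semi-pure sheaves
are closed under extensions and kernels of surjections. Hence, in a bounded
complex with semi-pure terms and cohomology, the cycles and boundaries are
semi-pure, by descending induction on the degree. So are the quotients of the
terms by the cycles or by the boundaries. Now use Lemma \ref{lem:cartier} and
\eqref{eq:AS}.
\end{proof}

\begin{prop}\label{prop:coh}
Let $k$ be finite and $Y$ proper and connected. For all $q$ and $m$, the pairing
of Zariski sheaves
\[\tw^m/Z_q^m\times\tw^{N-m}/Z_{-q}^{N-m}\longrightarrow\tw^d/B_0^d,\qquad
(\alpha,\beta)\mapsto\alpha\wedge\dd_{-q}\beta,\]
is perfect for every non-zero homomorphism $t:H^N(Y,\tw^d/B_0^d)\to\Z/p$.
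\end{prop}

\begin{proof}
The group $H^N(Y,\tw^d)$ is a line over the finite field $H^0(Y,\cO_Y)$, and the
pairings of Serre duality are bilinear over that field. So the wedge product
$\tw^m\times\tw^{d-m}\to\tw^d$ is perfect for every non-zero homomorphism
$H^N(Y,\tw^d)\to\Z/p$. As $H^N$ is right exact, it follows that
$\tw^m\times\tw^{d-m}\to\tw^d/B_0^d$ is perfect for $t$.

By the rule
$\dd(\alpha\wedge\beta)=\dd_q\alpha\wedge\beta\pm\alpha\wedge\dd_{-q}\beta$, the
filtrations by boundaries and cycles divide this pairing into three:
\[B_q^m\times\tw^{d-m}/Z_{-q}^{d-m},\qquad
Z_q^m/B_q^m\times Z_{-q}^{d-m}/B_{-q}^{d-m},\qquad
\tw^m/Z_q^m\times B_{-q}^{d-m}.\]
The middle one is perfect by Lemma \ref{lem:cartier}. Indeed, its terms vanish if
$p\nmid q$, and otherwise it is the wedge product with the non-zero functional
$t\circ C^{-1}$. The third is the pairing of the proposition for $m$. The first
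is, up to sign, that for $m-1$. For $m=-1$ both sheaves vanish, so Lemma
\ref{lem:dev} gives the result by induction on $m$.
\end{proof}

\section{Boundary maps on $p$-adic vanishing cycles}\label{sec3}

In this section $X$ is a tame family over $O_K$. Put
$M^n_r=\iota^*R^nj_*\mur n$. A local section of $M^n_r$ has no residue along
horizontal divisors. Since $\partial\partial=0$, its residues at the generic
points of $Y$ therefore define a map
\[\sigma:M^n_r\longrightarrow\nu_r^{n-1}.\]

\subsection{The Bloch--Kato--Hyodo theorem}
Below, $\mathbf x$ is a tuple of sections of $\iota^*j_*\cO_V^\times$ of the
appropriate length, and $\dlog\mathbf x$ is the wedge product of their
logarithmic differentials. Put $U^0M^n_r=M^n_r$. For $q\ge1$, let $U^qM^n_r$ be
generated by the symbols $\{1+\pi^qf,\mathbf x\}$ with $f\in\iota^*\cO_X$. Let
$V^qM^n_r$ be generated by $U^{q+1}M^n_r$ and the symbols $\{\mathbf x,\pi\}$ if
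$q=0$, or $\{1+\pi^qf,\mathbf x,\pi\}$ if $q\ge1$. Let $W_r\omega^m_{\log}$ be
the subsheaf of $\nu^m_r$ generated by the sections $\sigma\{\pi,\mathbf x\}$.
For $r=1$ it is $\omega^m_{\log}$.

\begin{thm}[{\cite[1.4]{BK}, \cite[1.6]{H}}]\label{thm:BKH}\
\begin{enumerate}
\item $M^n_r$ is generated by symbols.
\item The maps $\xi\mapsto\sigma(\{\pi\}\xi)$ and $\xi\mapsto\sigma(\xi)$ induce
isomorphisms $M^n_r/V^0\simeq W_r\omega^n_{\log}$ and
$V^0/U^1\simeq W_r\omega^{n-1}_{\log}$, respectively.
\item Let $r=1$ and $1\le q<e'$. The rule
$\{1+\pi^qf,\mathbf x\}\mapsto\bar f\dlog\mathbf x$ identifies $U^q/V^q$ with
$\omega^{n-1}/B^{n-1}$ if $p\nmid q$, and with $\omega^{n-1}/Z^{n-1}$ if
$p\mid q$. The rule $\{1+\pi^qf,\mathbf x,\pi\}\mapsto\bar f\dlog\mathbf x$
identifies $V^q/U^{q+1}$ with $\omega^{n-2}/Z^{n-2}$.
\item $U^qM^n_1=0$ for $q\ge e'$.
\end{enumerate}
\end{thm}

It follows that $M_1^n=0$ for $n>d$. By Lemma \ref{lem:semi}, the sheaves $M_1^n$
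and $\gr^qM^n_1:=U^q/U^{q+1}$ are semi-pure.

We also use two elementary facts \cite[4.1, 4.3]{BK}. Let $L$ be the fraction
field of the henselization, or the strict henselization, of $X$ at a generic
point of $Y$. Filter its Milnor $K$-groups by $U^q$ as above. For $q,q'\ge1$ we
have $U^q\cdot U^{q'}\subset U^{q+q'}$, and the rule
\[\rho_q:\bar f\dlog\mathbf x\longmapsto\{1+\pi^qf,\mathbf x\}\]
defines a homomorphism from the corresponding stalk of $\tw^{n-1}$ to
$\gr^qK^M_n(L)$.

\subsection{The graded pieces}
The cases of Theorem \ref{thm:BKH}\,(3) combine into one formula.

\begin{prop}\label{prop:gr}
For $1\le q<e'$, the rule $\rho_q$ defines an isomorphism
$\tw^{n-1}/Z_q^{n-1}\simeq\gr^qM^n_1$.
\end{prop}

\begin{proof}
Both sides are semi-pure quotients of the free abelian sheaf on the tuples
$(f,\mathbf x)$. So it suffices to show $\ker\rho_q=Z_q^{n-1}$ at a geometric
generic point.

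By Lemma \ref{lem:cartier}, $Z_q^{n-1}$ is generated there by the forms
$\dd_q(\bar f\dlog\mathbf x)=\bar f\dlog(-\pi^qf)\wedge\dlog\mathbf x$ with $f$ a
unit and, if $p\mid q$, by the forms $\bar f^p\dlog\mathbf x$. The map $\rho_q$
kills the former by the Steinberg relation. It kills the latter because
$(1+\pi^{q/p}f)^p\equiv1+\pi^qf^p\bmod\pi^{q+1}$ when $q<e'$.

Conversely, let $\rho_q(\alpha)=0$. The image of $Z_q^{n-1}$ in $\omega^{n-1}$ is
$B^{n-1}$ if $p\nmid q$ and $Z^{n-1}$ if $p\mid q$. By the description of
$U^q/V^q$, we may thus assume $\alpha=\alpha'\wedge\theta$. By the description of
$V^q/U^{q+1}$, the image of $\alpha'$ in $\omega^{n-2}$ is closed. Hence
$\dd_q\alpha=0$.
\end{proof}

\subsection{Kernel and image of $\sigma$}\label{s:sigma}
Put $FM^n_r=\ker\sigma$.

\begin{prop}\label{prop:sigma}
The map $\sigma$ is surjective. The sheaf $FM^n_r$ is generated by $U^1M^n_r$ and
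the symbols of units of $\cO_X$, and $\xi\mapsto\sigma(\{\pi\}\xi)$ induces
$FM^n_r/U^1M^n_r\simeq\lambda^n_r$.
\end{prop}

\begin{proof}
Let $R$ be the strict local ring of $X$ at a point of $Y$. Let $t_1,\dots,t_l$ be
those of $T_0,\dots,T_a$ which vanish at the point. The branches of $Y$ are the
spectra of the regular rings $R_i=R/(\pi,t_i)$. Write $v_i$ for the valuation and
$\partial_i$ for the residue along the $i$-th branch. Then $v_i(t_i)=e_0$, which
is prime to $p$, and $v_i(t_j)=0$ for $j\ne i$.

\emph{The kernel.} Let $\sigma(\xi)=0$, and put $\xi_i=\partial_i(\{\pi\}\xi)$.
Then $\partial_i(\{f\}\xi)=v_i(f)\xi_i$ for all $f\in R[1/p]^\times$. So the
section $\sigma(\{t_i\}\xi)$ of $\nu^n_r$ has the single component $e_0\xi_i$,
and $\xi_i$ is unramified on $R_i$. Likewise the section
$\sigma(\{t_i,t_j\}\xi)$ of $\nu_r^{n+1}$ has the two components
$e_0\{t_j\}\xi_i$ and $-e_0\{t_i\}\xi_j$. Their residues along the intersection
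of the two branches must cancel, so $\xi_i$ and $\xi_j$ agree there. By Theorem
\ref{thm:HW}\,(3), $\sigma(\{\pi\}\xi)$ lies in $\lambda^n_r$. After subtracting
symbols of units from $\xi$, we get $\sigma(\xi)=\sigma(\{\pi\}\xi)=0$. By
Theorem \ref{thm:BKH}\,(2) this is equivalent to $\xi\in U^1$.

\emph{The image.} Let $S$ be a strict local ring of a smooth $k$-variety, and let
$s_1,\dots,s_b$ be part of a regular system of parameters. We claim that a class
$\alpha\in k_m(\operatorname{Frac}S)$ which is unramified on
$S[1/s_1\cdots s_b]$ is a sum of symbols of units of that ring. For $b=0$ this is
the equality $\lambda=\nu$. For $b>0$, the residue of $\alpha$ along $s_b$ is
unramified on $(S/s_b)[1/s_1\cdots s_{b-1}]$, since $\partial\partial=0$. By
induction it lifts to a sum $\beta$ of symbols of units of
$S[1/s_1\cdots s_{b-1}]$. Then $\alpha-\{s_b\}\beta$ is unramified on this last
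ring, and induction proves the claim.

Now let $(\alpha_1,\dots,\alpha_l)$ be a section of $\nu_r^{n-1}$ with
$\alpha_1=\dots=\alpha_{i-1}=0$. Then $\alpha_i$ is unramified on
$R_i[1/t_{i+1}\cdots t_l]$. By the claim it lifts to a sum $\beta$ of symbols of
units of $R[1/t_{i+1}\cdots t_l]$. Subtracting $e_0^{-1}\sigma(\{t_i\}\beta)$
makes the first $i$ components zero. Surjectivity follows by repeating this step.
\end{proof}

Since $U^1M_r^\bullet$ is an ideal of the graded ring $M_r^\bullet$, we obtain
\begin{equation}\label{eq:mult}
U^1M^m_r\cdot M^n_r\subset FM_r^{m+n},\qquad FM^m_r\cdot FM^n_r\subset FM_r^{m+n}.
\end{equation}

\section{$p$-adic \'etale Tate twists}\label{sec4}

In this section $X$ is a tame $B$-scheme.

\subsection{Definition and product structure}
Let $P_r(n)$ be the direct image under $j$ of the cosimplicial Godement
resolution of $\mur n$. It represents $Rj_*\mur n$. The construction is exact in
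the coefficient sheaf, and the Alexander--Whitney formula gives associative
products of complexes $P_r(m)\otimes P_r(n)\to P_r(m+n)$. Define
\[\T_r(n)=\ker\bigl(\tau_{\le n}P_r(n)\xrightarrow{\ \sigma\ }
\iota_*\nu_r^{n-1}[-n]\bigr),\qquad Q_r(n)=\iota^*\bigl(P_r(n)/\T_r(n)\bigr).\]
As $\sigma$ is surjective, $\T_r(n)$ is also the mapping fiber of $\sigma$, which
is the definition of $\T_r(n)_X$ in \cite[\S4.2]{S2}. Properties {\bf T1} and
{\bf T2} are immediate. Since $P_r(n)$ represents $Rj_*j^*\T_r(n)$, we have
\begin{equation}\label{eq:Q}
R\iota^!\T_r(n)\simeq Q_r(n)[-1],\quad
\tau_{\le n}Q_r(n)\simeq\nu_r^{n-1}[-n],\quad
\tau_{>n}Q_r(n)\simeq\tau_{>n}\iota^*P_r(n).
\end{equation}

By \eqref{eq:mult}, the product maps $\T_r(m)\otimes\T_r(n)$ into $\T_r(m+n)$.
This gives the morphism in {\bf T5}. The difference of two such morphisms factors
through $\iota_*R\iota^!\T_r(m+n)$, which lies in degrees $>m+n$. The source lies
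in degrees $\le m+n$, so the difference is zero. This proves {\bf T5}.

\subsection{Change of coefficients and of the base}\label{s:red}
For $0<s<r$, the sequence of complexes $0\to P_s(n)\to P_r(n)\to P_{r-s}(n)\to0$
is exact. It stays exact after applying $\tau_{\le n}$, because
$M^n_r\to M^n_{r-s}$ is onto by Theorem \ref{thm:BKH}\,(1). With Theorem
\ref{thm:HW}\,(1) we get exact sequences of complexes
\begin{equation}\label{eq:bock}
0\to\T_s(n)\to\T_r(n)\to\T_{r-s}(n)\to0,\qquad
0\to Q_s(n)\to Q_r(n)\to Q_{r-s}(n)\to0.
\end{equation}
We also see that $\tau_{>n}Q_r(n)$ is an iterated extension of copies of
$\tau_{>n}Q_1(n)$.

Next let $X$ be a connected tame family over $O_K$. Let $h:X'\to X$ be a
connected component of $X\otimes O_{K(\mu_p)}$. It is again a tame family, and we
mark its objects with a prime. The map $Y'\to Y$ is finite \'etale, and $V'\to V$
is a Galois covering whose group $\Delta$ has order prime to $p$. On $V'$ use the
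restriction of the Godement resolution on $V$, so that
$P_r(n)=(h_*P'_r(n))^\Delta$. Taking $\Delta$-invariants is exact. Moreover
$\sigma'h^*$ is $h^*\sigma$ times a ramification index prime to $p$. Hence,
compatibly with products,
\begin{equation}\label{eq:desc}
\T_r(n)=(h_*\T'_r(n))^\Delta,\qquad Q_r(n)=(h_*Q'_r(n))^\Delta.
\end{equation}

In particular, for $m>n$ the sheaf $\cH^m(Q_1(n))$ is a direct summand of
$h_*M_1^{\prime\,m}$. It is therefore semi-pure, and it vanishes for $m>d$. Thus
\begin{equation}\label{eq:top}
Q_r(d)\simeq\nu_r^N[-d].
\end{equation}

\subsection{Purity}
We prove {\bf T3}. After shrinking $X$, we may assume that $\phi:Z\to Y$ is a
closed immersion; its codimension is $c-1$. By \eqref{eq:Q} there is a
distinguished triangle
\[R\phi^!\nu_r^{n-1}[-n-1]\longrightarrow Ri^!\T_r(n)\longrightarrow
R\phi^!(\tau_{>n}Q_r(n))[-1]\longrightarrow.\]
By \S\ref{s:red}, $\tau_{>n}Q_r(n)$ is built from semi-pure sheaves placed in
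degrees $\ge n+1$. So the third term lies in degrees $\ge n+c+1$, and the first
arrow is an isomorphism after $\tau_{\le n+c}$. Composing with Theorem
\ref{thm:HW}\,(2) gives the Gysin isomorphism.\qed

\section{Compatibility with Kato's boundary maps}\label{sec5}

Let $X$ be as in \S\ref{s:ex}, and fix $n$ and $r$. In this section a
\emph{point} is a point of characteristic $0$ or $p$ of an \'etale $X$-scheme or
of a strict localization of $X$.

\subsection{Statement and easy cases}
For a point $w$ of codimension $b$ we have the Gysin isomorphism
\[g:k_{n-b}(w)\xrightarrow{\ \simeq\ }H^{n+b}_w(\T_r(n)).\]
The connecting maps $\delta$ between the groups on the right are the first
differentials of the coniveau spectral sequence, so $\delta\delta=0$. Both $g$
and $\delta$ commute with \'etale pull-back. For a pair of points $(z,w)$ with
$w$ of codimension one in $\overline{\{z\}}$, consider the identity
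\begin{equation}\label{eq:comp}
\delta\circ g=-g\circ\partial.
\end{equation}
It holds in the following three cases.
\begin{enumerate}
\item[(a)] \emph{$\ch(w)=0$ and $\overline{\{z\}}$ is regular at $w$.} This is
the standard description of the residue for invertible coefficients. It follows
from the definition of the class of a divisor and the transitivity of cycle
classes \cite[Cycle, \S2]{SGA}. We use the sign conventions of \cite{JSS}.
\item[(b)] \emph{$w$ is a generic point of $Y$.} Here $\delta$ is $\pm\sigma$ by
the definition of $\T_r(n)$.
\item[(c)] \emph{$\ch(z)=p$.} Here $g$ is induced by the inclusion of cochains
into the resolution $C_r(Y,n-1)$. The connecting map sends the class of a cochain
to the class of its differential, which is $\pm\partial$.
\end{enumerate}
In (b) and (c) the sign depends only on $n$ and the codimension of $w$. We
multiply the isomorphisms of {\bf T3} by signs, one codimension after another, so
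that it is $-1$.

\begin{thm}\label{thm:comp}
The identity \eqref{eq:comp} holds for every pair $(y,x)$ with $\ch(x)=p$.
\end{thm}

Sheafifying this gives {\bf T4}, and completes the proof of Theorem \ref{thm:A}.

\subsection{A moving lemma}
We use Faddeev's theorem \cite[\S6.9]{GSz}: for a field $E$ of characteristic
$0$, the residue map $k_{m+1}(E(T))\to\bigoplus_vk_m(v)$ is surjective, where $v$
runs over the closed points of $\mathbb A^1_E$.

\begin{lem}\label{lem:move}
Let $R$ be the strict local ring of $X$ at a point $x\in Y$ of codimension
$c\ge2$. Let $y\in\Spec R[1/p]$ have codimension $c-1$, and let
$\alpha\in k_m(y)$. Then there are finitely many points $z\in\Spec R[1/p]$ of
codimension $c-2$, with regular closures in $\Spec R[1/p]$, and an element
$\beta\in\bigoplus_zk_{m+1}(z)$ such that $\partial\beta-\alpha$ is supported on
points of characteristic $p$.
\end{lem}

\begin{proof}
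We may assume that $A$ is local with prime element $\pi$ and residue field $k$,
and that $X=\Spec A[T_0,\dots,T_N]/(T_0\cdots T_a-\pi)$ with $T_0(x)=0$. Choose a
transcendence basis $(T_i)_{i\in J}$ of $\kappa(x)/k$ among $T_1,\dots,T_N$. It
has $N+1-c$ elements. Let $\Lambda$ be the strict henselization of the discrete
valuation ring $A[T_J]_{(\pi)}$, and put $X_1=X\otimes_{A[T_J]}\Lambda$. A point
$x_1\in X_1$ above $x$ is closed and has separably closed residue field, so
$R=\cO^h_{X_1,x_1}$. The coordinates $T_i$ with $i\notin J\cup\{0\}$ identify
$X_1[1/p]$ with an open subset of $\mathbb A^{c-1}$ over $\Lambda[1/p]$.

The image $y_1$ of $y$ is a closed point of $X_1[1/p]$. Its closure $S$ in $X_1$
is integral and quasi-finite over the henselian ring $\Lambda$, and contains
$x_1$. So $S$ is finite over $\Lambda$, local and henselian, and
$S\times_{X_1}\Spec R=S$. Thus $y$ is the only point of $\Spec R$ above $y_1$,
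and $\kappa(y)=\kappa(y_1)$.

Let $\ell$ be the fiber through $y_1$ of a coordinate projection
$\mathbb A^{c-1}\to\mathbb A^{c-2}$. It is an affine line over a field. By
Faddeev's theorem, some class at its generic point has residue $\alpha$ at $y_1$
and no other residue on $\ell$. Let $\beta$ be the pull-back of this class to
$\Spec R$. The inverse image of $\ell$ is regular, and residues commute with
\'etale pull-back, so $\beta$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}
We use induction on the codimension $c$ of $x$. By (b) and (c) we may assume
$c\ge2$ and $\ch(y)=0$. The group $k_{n-c}(x)$ injects into the corresponding
group of a separable closure of $\kappa(x)$. So we may assume that $x$ is the
closed point of a strict localization.

Given $\alpha\in k_{n-c+1}(y)$, write $\partial\beta=\alpha+\gamma$ as in Lemma
\ref{lem:move}, with $\gamma$ supported in characteristic $p$. Case (a) and the
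induction hypothesis give $\delta g\beta=-g\alpha-g\gamma$. Using in turn
$\delta\delta=0$, case (c) and $\partial\partial=0$, we find
\[\delta g\alpha=-\delta g\gamma=g\partial\gamma=-g\partial\alpha.\]
This proves the theorem.\qed

\section{Duality of $p$-adic vanishing cycles}\label{sec6}

In this section $X$ is a connected proper tame family over $O_K$, so that $Y$ is
connected. We assume that $k$ is finite, that $r=1$, and that $K$ contains a
primitive $p$-th root of unity $\zeta$. We drop the index $r$ and identify
$\mu_p$ with $\Z/p$ by means of $\zeta$.

\subsection{Statement of the result}
The complex $\cP=\iota^*P(n)$ is now independent of $n$. It is a sheaf of
differential graded algebras with $\cH^n(\cP)=M^n$. Put $\cP_n=\tau_{\le n}\cP$.
Let $\cU_n$ and $\cT_n$ be the inverse images of $U^1M^n$ and $FM^n$ under
$\cP_n\to M^n[-n]$. Thus $\cT_n=\iota^*\T(n)$, and we have a filtration
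\begin{equation}\label{eq:fil}
0=\cU_0\subset\cT_0\subset\cP_0\subset\cU_1\subset\cT_1\subset\cP_1\subset\dots
\subset\cU_d\subset\cT_d\subset\cP_d\simeq\cP.
\end{equation}
By \eqref{eq:mult} it is self-orthogonal for the product with values in
$\cQ:=\cP/\cT_d$, in the sense that
\begin{equation}\label{eq:orth}
\cU_n\cdot\cP_{d-n},\quad\cT_n\cdot\cT_{d-n},\quad\cP_n\cdot\cU_{d-n}
\quad\text{are contained in }\cT_d.
\end{equation}
By \eqref{eq:top} we may regard $\tr_Y$ as an isomorphism
$H^{2d}(Y,\cQ)\simeq\Z/p$.

\begin{thm}\label{thm:wild}
For $n,n'\ge1$ with $n+n'=d+1$, the product
$\cU_n/\cP_{n-1}\times\cU_{n'}/\cP_{n'-1}\to\cQ$ is perfect for $\tr_Y$.
\end{thm}

\subsection{Passage to the Zariski site}
Let $\varepsilon:Y_\et\to Y_\zar$ be the natural morphism. The complex
$\cU_n/\cP_{n-1}$ is quasi-isomorphic to $U^1M^n[-n]$. By Proposition
\ref{prop:gr}, the sheaves $\gr^qM^n$ with $q\ge1$ are coherent when $\cO_Y$ acts
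through Frobenius. So they and the $U^qM^n$ are $\varepsilon_*$-acyclic. We keep
the same names for their direct images.

An affine scheme of characteristic $p$ has $p$-cohomological dimension at most
one \cite[X.5.1]{SGA4}. Hence the top cohomology sheaf of $R\varepsilon_*\cQ$ is
$R^1\varepsilon_*\nu^N$, in degree $d+1$. Let $\cR$ be the quotient of this sheaf
by the sections which vanish at the generic points. On $Y_\zar$, cohomology
vanishes above degree $N$, and $H^N$ vanishes on sheaves with zero generic
stalks. Therefore
\[H^N(Y_\zar,\cR)=H^{2d}(Y,\cQ)\simeq\Z/p.\]
Applying $R\varepsilon_*$ to the product and projecting onto $\cR[-d-1]$, we
obtain a pairing of Zariski \emph{sheaves}
\[\langle\ ,\ \rangle:U^1M^n\times U^1M^{n'}\longrightarrow\cR.\]
Up to sign it induces the pairing of Theorem \ref{thm:wild} on cohomology. We
must show that it is perfect.

The connecting map of \eqref{eq:AS} and the inclusion
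$\omega^N_{\log}\subset\nu^N$ give a map
\[\chi:\tw^d/B_0^d=\omega^N/B^N\longrightarrow\cR.\]
At a generic point with residue field $E$, it is the usual surjection
$\Omega^N_E/\dd\Omega_E^{N-1}\to H^1(E,\Omega^N_{\log})$. Hence $\chi$ is
surjective on $H^N(Y_\zar,-)$.

\subsection{Computation of symbols}\label{s:symb}
Since $\zeta\in K$, the number $e'$ is an integer divisible by $p$. Let
$c_0\in k^\times$ be the residue class of $\pi^{e'}/(\zeta-1)^p$.

\begin{lem}\label{lem:symb}
Let $q,q'\ge1$. If $q+q'>e'$, then $\langle U^qM^n,U^{q'}M^{n'}\rangle=0$. If
$q+q'=e'$, the resulting pairing on $\gr^qM^n\times\gr^{q'}M^{n'}$ is
\[\langle\rho_q\alpha,\rho_{q'}\beta\rangle
=\pm\chi(c_0\,\alpha\wedge\dd_{q'}\beta),\]
with a sign independent of $\alpha$ and $\beta$.
\end{lem}

\begin{proof}
By the definition of $\cR$, it suffices to check this at a generic point
$\eta=\Spec E$ of $Y$. Let $L$ be the fraction field of $O_L=\cO^h_{X,\eta}$. Then
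$H^*(\eta,\cP)=H^*(L,\Z/p)$ as rings, and the projection $\cP\to\cQ$ induces
\[\res:H^{d+i}(L,\Z/p)\longrightarrow H^i(E,\Omega^N_{\log}).\]
This map is $H^*(E,\Z/p)$-linear up to sign, and for $i=0$ it is $\sigma$.

By Proposition \ref{prop:gr}, the stalk of $U^qM^n$ at $\eta$ is generated by the
symbols in $U^qK^M_n(L)$. The class of such a symbol in
$H^n(\eta,\cP)=H^n(\eta,\cP_n)$ dies in $M^n/U^1M^n$, so it lifts to
$H^n(\eta,\cU_n)$. It follows that $\langle\xi,\xi'\rangle=\pm\res(\xi\cdot\xi')$
for such symbols $\xi$ and $\xi'$.

For $f\in O_L$, the substitution $T=1+(\zeta-1)S$ turns the equation
$T^p=1+\pi^{e'}f$ into a monic equation with reduction $S^p-S=c_0\bar f$. So the
Kummer class of $1+\pi^{e'}f$ is the inflation of the Artin--Schreier class of
$c_0\bar f$. In particular $1+\pi^{e'+1}O_L$ consists of $p$-th powers. Together
with $U^q\cdot U^{q'}\subset U^{q+q'}$, this proves the first assertion.
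Moreover, for $\mathbf z\in(L^\times)^d$ we have
$\dlog\mathbf z=\theta\wedge\sigma\{\mathbf z\}$, so the linearity of $\res$
gives
\begin{equation}\label{eq:res}
\res\{1+\pi^{e'}f,\mathbf z\}=\pm\chi(c_0\bar f\dlog\mathbf z).
\end{equation}

Now let $q+q'=e'$, and put $u=\pi^qf$ and $v=\pi^{q'}f'$ with units $f,f'$. We
compute in Milnor $K$-theory modulo $p$, where $U^{e'+1}=0$. There
$\{1+u+uv\}=\{1+u\}+\{1+uv\}$ and $\{1+uv,1+v\}=0$. The Steinberg relation yields
\begin{align*}
0=\{1+u+uv,\,-u(1+v)\}&=\{1+u,1+v\}+\{1+uv,-u\}\\
&=\{1+u,1+v\}-\{1+uv,v\}.
\end{align*}
Consequently
\[\{1+u,\mathbf x\}\cdot\{1+v,\mathbf x'\}=\{1+uv,\mathbf x,v,\mathbf x'\}.\]
For $\alpha=\bar f\dlog\mathbf x$ and $\beta=\bar f'\dlog\mathbf x'$ we have
$\dd_{q'}\beta=\bar f'\dlog v\wedge\dlog\mathbf x'$. So \eqref{eq:res} gives the
formula for these forms, and biadditivity gives it in general.
\end{proof}

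\subsection{Proof of Theorem \ref{thm:wild}}
By Lemma \ref{lem:dev} and the first part of Lemma \ref{lem:symb}, it suffices to
treat $\gr^qM^n\times\gr^{e'-q}M^{n'}\to\cR$ for $1\le q<e'$. We have
$\dd_{e'-q}=\dd_{-q}$ because $p\mid e'$. By Proposition \ref{prop:gr} and Lemma
\ref{lem:symb}, this is then the pairing of Proposition \ref{prop:coh} with
$m=n-1$ and $t=\pm\tr_Y\circ H^N(\chi\circ c_0)$. Since $H^N(\chi)$ is surjective,
$t$ is non-zero. Hence the pairing is perfect.\qed

\section{Duality of $p$-adic \'etale Tate twists}\label{sec7}

Throughout this section, $m$ and $n$ are non-negative integers with $m+n=d$.

\subsection{The local case}
Let $X$ be a connected proper tame family over $O_K$, with $k$ finite. By
\eqref{eq:Q} and \eqref{eq:top}, $\tr_Y$ gives an isomorphism
$H^{2d+1}_Y(X,\T_r(d))=H^{2d}(Y,Q_r(d))\simeq\Z/p^r$.

\begin{thm}\label{thm:local}
For all $q$, the pairing
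\[H^q(X,\T_r(n))\times H_Y^{2d+1-q}(X,\T_r(m))\longrightarrow
H^{2d+1}_Y(X,\T_r(d))\simeq\Z/p^r\]
is a non-degenerate pairing of finite groups.
\end{thm}

\begin{proof}
By proper base change and \eqref{eq:Q}, we have to show that the product
\begin{equation}\label{eq:pair}
\iota^*\T_r(n)\times Q_r(m)\longrightarrow Q_r(d)
\end{equation}
is perfect for $\tr_Y$.

\emph{Step 1: $r=1$ and $\mu_p\subset K$.} The pairing is quasi-isomorphic to
$\cT_n\times\cP_d/\cT_m\to\cQ$. Filter both factors by \eqref{eq:fil}. By
\eqref{eq:orth} and Lemma \ref{lem:dev}, it suffices to treat the pairings
\[\cU_a/\cP_{a-1}\times\cU_{d+1-a}/\cP_{d-a},\qquad
\cT_a/\cU_a\times\cP_{d-a}/\cT_{d-a},\qquad
\cP_a/\cT_a\times\cT_{d-a}/\cU_{d-a}.\]
The first is perfect by Theorem \ref{thm:wild}. By Proposition \ref{prop:sigma},
the second is a pairing $\lambda^a[-a]\times\nu^{N-a}[a-d]\to\nu^N[-d]$, so it is
determined by its effect on cohomology sheaves. For units $u_i$ we have
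\[\sigma(\{u_1,\dots,u_a\}\xi)=(-1)^a\{\bar u_1,\dots,\bar u_a\}\,\sigma(\xi).\]
Thus it is, up to sign, the perfect pairing of Theorem \ref{thm:HW}\,(4). (For
$a=d$ both sheaves are zero.) The third is treated in the same way.

\emph{Step 2: $r=1$.} Take $X'$ and $\Delta$ as in \S\ref{s:red}. By
\eqref{eq:desc}, the cohomology groups for $X$ are the $\Delta$-invariants of
those for $X'$. Both $H^{2d}(Y,Q_1(d))$ and $H^{2d}(Y',Q'_1(d))$ have order $p$,
so they coincide. The pairing for $X'$ is therefore $\Delta$-invariant, and it is
non-degenerate by Step 1. As $|\Delta|$ is prime to $p$, it remains
non-degenerate on the invariants.

\emph{Step 3: $r>1$.} In the exact sequence
\[H^{2d}(Y,Q_s(d))\to H^{2d}(Y,Q_r(d))\to H^{2d}(Y,Q_{r-s}(d))\]
the groups have orders $p^s$, $p^r$ and $p^{r-s}$, so the first map is injective.
The subcomplexes $\T_{r-1}(n)=p\,\T_r(n)$ and $Q_1(m)=p^{r-1}Q_r(m)$ from
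\eqref{eq:bock} annihilate each other. The two induced pairings are
\eqref{eq:pair} at the levels $s=r-1$ and $s=1$, followed by $Q_s(d)\to Q_r(d)$.
Lemma \ref{lem:dev} and induction on $r$ finish the proof.
\end{proof}

\subsection{The global trace map}\label{s:global}
Let $A$ be the ring of integers of a number field, and let $f:X\to B$ be proper
and tame, with $\dim X=d=N+1$. We put $H^*_c(X,-)=H^*_c(B,Rf_*-)$, where
$H^*_c(B,-)$ takes the real places into account \cite[II.2]{M2}, and
$H^*_c(V,-)=H^*_c(X,j_!-)$. The map $\tr_V$ is induced by the trace morphism
$Rf_*\mur d[2N]\to\mu_{p^r}$ over $B[1/p]$ and the isomorphism
$H^3_c(B[1/p],\mu_{p^r})\simeq\Z/p^r$ of class field theory. By Artin--Verdier
duality \cite[II.3]{M2}, relative duality \cite[XVIII]{SGA4} and absolute purity
\cite{F},
\begin{equation}\label{eq:AV}
H^q_c(V,\mur n)\times H^{2d+1-q}(V,\mur m)\longrightarrow\Z/p^r
\end{equation}
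is a non-degenerate pairing of finite groups.

Each connected component $Y_1$ of $Y$ is the special fiber of a connected proper
tame family, so \eqref{eq:pair} is perfect on $Y_1$. The complex $Q_r(0)$ has no
cohomology sheaves in degrees $\le0$. By duality, $H^q(Y,\iota^*\T_r(d))=0$ for
$q\ge2d$. Hence
\[H^{2d+1}_c(V,\mur d)\longrightarrow H^{2d+1}_c(X,\T_r(d))\]
is bijective. This proves the existence and uniqueness of $\tr_X$.

\begin{lem}\label{lem:tr}
For each connected component $Y_1$ of $Y$, the map $\tr_X$ induces an isomorphism
$H^{2d+1}_{Y_1}(X,\T_r(d))\simeq\Z/p^r$.
\end{lem}

\begin{proof}
The source has order $p^r$, so it suffices to prove surjectivity. Let $K_1$ be
the fraction field of the henselization of $A$ at the prime below $Y_1$. Let
$V_1$ be the component of $X\otimes K_1$ which corresponds to $Y_1$. Then
$H^{2d}(Y_1,\iota^*Rj_*\mur d)=H^{2d}(V_1,\mur d)$. The map
$j_!\mur d\to Rj_*\mur d$ factors through $\T_r(d)$. So the boundary map
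$H^{2d}(V_1,\mur d)\to H_c^{2d+1}(V,\mur d)\simeq H_c^{2d+1}(X,\T_r(d))$ factors
through $H^{2d+1}_{Y_1}(X,\T_r(d))$. By naturality of boundary maps on $B$, its
composite with the trace is
\[H^{2d}(V_1,\mur d)\longrightarrow H^2(K_1,\mu_{p^r})\longrightarrow
H^3_c(B[1/p],\mu_{p^r})\simeq\Z/p^r.\]
The first arrow is onto, because the geometric trace of $V_1$ is onto and $K_1$
has cohomological dimension two. The second is the local invariant up to sign,
and so it is bijective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The product gives a morphism $\T_r(m)\to R\mathcal Hom(\T_r(n),\T_r(d))$. The
localization sequence of the target along $Y$ is the long exact sequence of
$\operatorname{Ext}^*(-,\T_r(d))$ for the triangle
\[j_!\mur n\longrightarrow\T_r(n)\longrightarrow\iota_*\iota^*\T_r(n)
\longrightarrow.\]
The Yoneda pairing and $\tr_X$ therefore give, up to sign, a morphism of long
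exact sequences
\[\begin{CD}
H^{q'}_Y(X,\T_r(m))@>>>H^{q'}(X,\T_r(m))@>>>H^{q'}(V,\mur m)\\
@VVV@VVV@VVV\\
H^q(Y,\iota^*\T_r(n))^*@>>>H^q_c(X,\T_r(n))^*@>>>H^q_c(V,\mur n)^*,
\end{CD}\]
where $q'=2d+1-q$ and $(-)^*=\operatorname{Hom}(-,\Z/p^r)$. The left vertical
arrows are isomorphisms of finite groups by Theorem \ref{thm:local} and Lemma
\ref{lem:tr}. So are the right ones, by \eqref{eq:AV}. The five lemma completes
the proof.\qed

\end{document}
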